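\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{Minimal multi-metric representations of magneto-electric media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The material tensor of an arbitrary non-dissipative linear medium is
shown to be, apart from its axion piece, a signed sum of the vacuum
tensors of four Lorentzian metrics. An explicit example proves that
three symmetric tensors of any rank and signature are not always
enough. This determines the number of metrics needed to generate
algebraic curvature tensors in four dimensions. For media with
positive energy three metrics suffice, and two suffice exactly if two
trace invariants vanish. A representation by the two optical metrics
of a birefringent medium requires uniaxial symmetry and the absence of
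cross effects in a suitable basis.
\end{abstract}
\vspace{0.5cm}
Key words: Magneto-electric media, material tensor, optical metric,
algebraic curvature tensor

\section{Introduction}

Many properties of light in matter can be expressed in the language of
Lorentzian geometry. The oldest example is Gordon's optical metric
\cite{Gordon}, in terms of which the material tensor of an isotropic
medium takes the vacuum form. Balakin and Zimdahl \cite{BZ} extended
this representation to uniaxial crystals, whose material tensor is
quadratic in the two optical metrics. They also constructed a pair of
symmetric tensors, no longer optical metrics, for biaxial media without
magneto-electric cross effects. A count of components suggested that a
pair might serve in general. Later applications of the formalism allow
for more tensors, and three or four are mentioned for media of lower
symmetry \cite{BDZ}. Media with one or two light cones have since been
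classified \cite{FB,Dahl}, but a generic medium belongs to neither
class. Our question is how many metrics a general medium requires.

The same question has arisen in differential geometry. Without its
totally antisymmetric (axion) piece, a material tensor is an algebraic
curvature tensor. Every such tensor is a signed sum of tensors of the
vacuum form \cite{Gilkey,Fiedler}. In $n$ dimensions $n(n+1)/2$ terms
are enough, and for $n=3$ two are enough \cite{DG}. Schuller and
Wohlfarth \cite{SW} based their multi-metric geometry on this
decomposition and pointed out that the required number of metrics was
unknown. For $n=4$ the solvability of the Gauss equations in
codimension five \cite{BBG} gives the upper bound five, while Agaoka's
conditions for codimension two \cite{Agaoka} give the lower bound
three. We know of no sharper result.

We shall prove that the number is four, and that it drops to three for
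all media with a definite permittivity, whatever their cross effects.
The upper bounds are constructive and are attained with Lorentzian
metrics. For media with positive energy we also find the exact range of
validity of the bi-metric representation of \cite{BZ}, both with
arbitrary tensors and with optical metrics.

Section \ref{laws} introduces the constitutive laws and the algebra of
one and two symmetric tensors. Section \ref{optics} recalls the Fresnel
equation. The results are derived in section \ref{media} and discussed
in section \ref{discussion}. All considerations are algebraic and refer
to a single spacetime point.

\section{Constitutive laws and symmetric tensors}
\label{laws}

\subsection{General relations}

We consider the law $H^{ik}=C^{ikmn}F_{mn}$ with a real tensor
$C^{ikmn}=C^{mnik}=-C^{kimn}$. In an arbitrary basis
$e_0,\dots,e_3$, not necessarily orthonormal, we put $F_{0a}=E_a$ and
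$F_{ab}=-\epsilon_{abc}B^c$, where $a,b,c=1,2,3$. The formula
\begin{equation}
{\cal L}(F)\equiv-\tfrac12C^{ikmn}F_{ik}F_{mn}
=E\cdot\varepsilon E+2E\cdot\nu B-B\cdot\mu^{-1}B
\label{L}
\end{equation}
defines the symmetric $3\times3$ matrices $\varepsilon$ and $\mu^{-1}$
and the matrix $\nu$ of cross effects. None of them has to be
invertible. The inductions are $D=\varepsilon E+\nu B$ and
$H=\mu^{-1}B-\nu^TE$. We speak of \emph{positive energy} if, in some
basis, $E\cdot D+B\cdot H$ is positive definite, i.e., if
$\varepsilon>0$ and $\mu^{-1}>0$.

The axion piece $C^{[ikmn]}$ is proportional to $\tr\nu$
\cite{HO}. Products of symmetric tensors cannot contribute to it. We
therefore subtract it and assume throughout that $\tr\nu=0$. This
affects neither $\varepsilon$ nor $\mu^{-1}$.

Let $[v]$ denote the antisymmetric matrix with $[v]B=v\times B$. The
change of basis $e_0\to e_0+v^ae_a$ replaces $E$ by $E+v\times B$, so
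that
\begin{equation}
\varepsilon\to\varepsilon,\qquad \nu\to\nu-\varepsilon[v].
\label{shift}
\end{equation}
Changes of $e_1,e_2,e_3$ act by
\begin{equation}
\varepsilon\to P\varepsilon P^T,\qquad \nu\to(\det P)\,P\nu P^{-1},
\label{spatial}
\end{equation}
with an arbitrary invertible matrix $P$.

The six-dimensional space of field strengths carries the scalar product
$q(F,F')=E\cdot B'+B\cdot E'$ of signature $(3,3)$. We have
${\cal L}(F)=q(F,KF)$ with the traceless, $q$-self-adjoint operator
\begin{equation}
K=\begin{pmatrix}\nu^T&-\mu^{-1}\\ \varepsilon&\nu\end{pmatrix},
\qquad K(E,B)=(-H,D).
\label{K}
\end{equation}
A change of basis multiplies $q$ by a non-zero number. It therefore
changes $K$ only by a similarity transformation and a real factor.

\subsection{Multi-metric representations}

For symmetric tensors $g^{ik}$ and $h^{ik}$ we use the commutative
product
\[
(g\wedge h)^{ikmn}=\tfrac14\left(g^{im}h^{kn}+h^{im}g^{kn}
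-g^{in}h^{km}-h^{in}g^{km}\right).
\]
Thus $g\wedge g$ is the vacuum tensor of $g$. The ansatz of \cite{BZ},
written for any number of tensors, is
\begin{equation}
C=\sum_{\alpha,\beta=1}^{N}G_{(\alpha)(\beta)}\,
g^{(\alpha)}\wedge g^{(\beta)}
\label{ansatz}
\end{equation}
with a real symmetric matrix $G$. We denote by $N(C)$ the smallest
possible $N$, admitting real symmetric tensors of any rank and
signature. After diagonalizing $G$, $N(C)$ is the smallest number of
terms $\pm h\wedge h$ whose sum is $C$.

Our constructions will lead to expressions
\begin{equation}
C=2g\wedge h+\sum_{j=1}^{r}f_j\wedge f_j ,
\label{null}
\end{equation}
in which only $g$ is known to be Lorentzian, of signature $(+---)$. Put
\[
\tilde h=h-t\sum_jf_j-\frac r2t^2g,\qquad
g_\pm=\frac1{\sqrt2}\Big(\tau g\pm\frac{\tilde h}{\tau}\Big).
\]
Then (\ref{null}) is identical to
\begin{equation}
C=\sum_{j=1}^r(f_j+tg)\wedge(f_j+tg)+g_+\wedge g_+-g_-\wedge g_- .
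\label{lor}
\end{equation}
If first $t$ and then $\tau$ is taken large, all $r+2$ tensors in
(\ref{lor}) are Lorentzian, with cones arbitrarily close to that of
$g$.

\subsection{Special cases}

\subsubsection{One tensor}

We write $h=(h_0,d,S)$ for the tensor with $h^{00}=h_0$, $h^{0a}=d^a$
and $h^{ab}=-S^{ab}$. Inserting $h\wedge h$ into (\ref{L}) gives
\begin{equation}
\varepsilon=h_0S+dd^T,\qquad \nu=S[d],\qquad \mu^{-1}=\adj S,
\label{one}
\end{equation}
where $\adj S$ is the adjugate matrix. In a basis which diagonalizes
$h$, the square of (\ref{K}) equals $-h_0\det S$ times the identity.
Hence the operator $J$ of any tensor $\pm h\wedge h$ is self-adjoint and
obeys
\begin{equation}
\tr J=0,\qquad J^2=s,\qquad s\in\mathbb R .
\label{J}
\end{equation}
Here and below, multiples of the identity are written as numbers.

\subsubsection{Two tensors}

For $g=(g_0,0,\gamma)$ with invertible $\gamma$, polarization of
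(\ref{one}) shows that $2g\wedge h$ has the blocks
\begin{equation}
\begin{split}
&\varepsilon=g_0S+h_0\gamma,\qquad \nu=\gamma[d],\\
&\mu^{-1}=\det\gamma\,\left(\tr(\gamma^{-1}S)\,\gamma^{-1}
-\gamma^{-1}S\gamma^{-1}\right).
\end{split}
\label{mixed}
\end{equation}

A general bi-metric tensor has an operator $L=J_1+J_2$, where the $J_i$
satisfy (\ref{J}) with constants $s_i$. We need two facts of a kind
familiar from the theory of two projections \cite{Halmos}. First, a
cyclic word in $J_1,J_2$ of odd length greater than one contains two
equal neighbours. Its trace therefore reduces to a multiple of
$\tr J_i=0$, and
\begin{equation}
\tr L=\tr L^3=\tr L^5=0
\label{traces}
\end{equation}
(cf. \cite{Agaoka} for conditions of this type). By Newton's identities,
(\ref{traces}) means that $\det(z-L)$ is even in $z$.

Second, the commutator $\Omega=J_1J_2-J_2J_1$ is skew-adjoint and
anticommutes with $L$. It maps the generalized eigenspace $\Lambda_z$ of
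$L$ into $\Lambda_{-z}$. Its square is $p(L^2)$, where
\begin{equation}
p(t)=(t-s_1-s_2)^2-4s_1s_2 .
\label{p}
\end{equation}
For every vector $v$ it follows that
\begin{equation}
q\big(v,p(L^2)v\big)=-q(\Omega v,\Omega v).
\label{Omega}
\end{equation}

\section{Geometrical optics}
\label{optics}

For a wave with covector $k$ and potential amplitude $A$, Maxwell's
equations read $W(k)A=0$, where $W^{ln}(k)=2C^{ilmn}k_ik_m$. The ansatz
(\ref{ansatz}) gives
\begin{equation}
W(k)=\sum_{\alpha,\beta}G_{(\alpha)(\beta)}
\left(g^{(\alpha)}(k,k)\,g^{(\beta)}
-(g^{(\alpha)}k)(g^{(\beta)}k)^T\right).
\label{W}
\end{equation}
Since $W(k)k=0$, one has $\adj W(k)={\cal G}(k)\,kk^T$ with a quartic
form ${\cal G}$. The Fresnel equation is ${\cal G}(k)=0$ \cite{HO}. For
$C=h\wedge h$,
\begin{equation}
{\cal G}(k)=\det(h^{ik})\,h(k,k)^2 .
\label{square}
\end{equation}
We say that a medium has \emph{two optical metrics} if ${\cal G}$ is a
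non-zero multiple of the product of two non-proportional Lorentzian
quadratic forms.

\section{Magneto-electric media}
\label{media}

We begin with media whose matrix $\nu$ is antisymmetric. Any medium can
be reduced to this case by subtracting one term. For a definite
permittivity a change of basis does the same at no cost. We then show
that the additional term cannot always be avoided. The last two
subsections deal with representations by two tensors.

\subsection{Construction of the metrics}

\subsubsection{Antisymmetric cross effects}

Suppose that $\nu=[d]$ in some basis. Take $g=(1,0,1)$, which is the
Minkowski metric of this basis, and $h=(h_0,d,\varepsilon-h_0)$. By
(\ref{mixed}), the tensor $C-2g\wedge h$ has vanishing blocks
$\varepsilon$ and $\nu$. Its magnetic block is
\[
Q=\mu^{-1}+\varepsilon-\tr\varepsilon+2h_0 .
\]
We choose $h_0$ so large that $Q>0$. Then $Q$ is the adjugate of
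$\sqrt{\det Q}\,Q^{-1}$, and (\ref{one}) yields
\begin{equation}
C=2g\wedge h+f\wedge f,\qquad f=\big(0,0,\sqrt{\det Q}\,Q^{-1}\big).
\label{anti}
\end{equation}

\subsubsection{Arbitrary media}

We work in an orthonormal basis of the spacetime metric. The symmetric
part $\nu_s$ of $\nu$ is traceless, so there is a unit vector $e$ with
$e\cdot\nu_se=0$. The same is true in the plane orthogonal to $e$.
After a rotation, therefore, $\nu_s$ has a vanishing diagonal.

Let $f'=(0,d',S')$ with $S'=\diag(1,2,3)$. The symmetric part of
$S'[d']$ has the entries $\frac12(a-b)[d']_{ab}$. We can choose $d'$ so
that it equals $\nu_s$. Then (\ref{anti}) applies to $C-f'\wedge f'$,
and $C$ has the form (\ref{null}) with $r=2$. By (\ref{lor}),
\emph{every axion-free material tensor can be written with four
Lorentzian metrics as}
\begin{equation}
C=g^{(1)}\wedge g^{(1)}+g^{(2)}\wedge g^{(2)}
+g^{(3)}\wedge g^{(3)}-g^{(4)}\wedge g^{(4)} .
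\label{four}
\end{equation}

\subsubsection{Definite permittivity}

If $\varepsilon$ is definite, we use (\ref{spatial}) to obtain
$\varepsilon=\pm1$. By (\ref{shift}) we can then arrange
$\nu=\nu_s+[w]$ with any vector $w$, while $\nu_s$ stays fixed. We have
\begin{equation}
\det\nu=\det\nu_s+w\cdot\nu_sw,\qquad \tr\nu^2=\tr\nu_s^2-2|w|^2 .
\end{equation}
The equation $\det\nu=0$ has arbitrarily large solutions $w$. If $\nu_s$
is singular, any vector in its kernel will do. Otherwise $\nu_s$ is
indefinite, being traceless, and the solutions form a hyperboloid.

For a large solution, $\tr\nu=\det\nu=0$ and $\tr\nu^2<0$. The
eigenvalues of $\nu$ are then $0,\pm i\theta$ with real $\theta\ne0$.
Such a matrix is similar, over the reals, to an antisymmetric one. After
a further transformation (\ref{spatial}), formula (\ref{anti}) applies
to $C$ itself. Hence \emph{for a definite permittivity, with arbitrary
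$\mu^{-1}$ and arbitrary cross effects, there are three Lorentzian
metrics such that}
\begin{equation}
C=g^{(1)}\wedge g^{(1)}+g^{(2)}\wedge g^{(2)}-g^{(3)}\wedge g^{(3)} .
\label{three}
\end{equation}

\subsection{A medium which requires four metrics}
\label{lower}

Consider the medium
\begin{equation}
\varepsilon=-\mu^{-1}=\diag(3,-3,-3),\qquad \nu=\diag(4,-2,-2).
\label{example}
\end{equation}
On the subspaces $B=\pm E$ its operator acts as $\nu\pm\varepsilon$. In
a basis adapted to them,
\[
q=\diag(1,1,1,-1,-1,-1),\qquad K=\diag(7,-5,-5,1,1,1).
\]
We assume $N(C)\le3$ and derive a contradiction. By this assumption
there is a self-adjoint $J$ with the properties (\ref{J}) such that
\[
L\equiv K-J=J_1+J_2 .
\]
As in the study of linear combinations of projections (cf.
\cite{Nakamura}), we examine the spectrum which remains after one term
has been subtracted. Its symmetry will force the spectrum to be real and
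will fix the signs of $q$ on the eigenspaces. These signs will be
incompatible with (\ref{Omega}).

\subsubsection{The characteristic equation}

Let $\iota:\mathbb R^3\to\mathbb R^6$ be the inclusion of the first three
coordinates, and put
\[
\Gamma=\diag(6,-6,-6),\qquad X=\iota^TJ\iota,\qquad T(z)=(z-1)^2-s .
\]
The matrix $X$ is symmetric, and $z-L=(z-1+J)-\iota\Gamma\iota^T$. By
(\ref{J}), $z-1+J$ has the determinant $T^3$ and the inverse
$(z-1-J)/T$. We introduce the symmetric matrix
\begin{equation}
M(z)=6\left(T(z)\Gamma^{-1}-(z-1)+X\right).
\label{M}
\end{equation}
The standard formulas for the determinant and the inverse of a low-rank
perturbation give
\begin{gather}
\chi(z)\equiv\det(z-L)=\det M(z),\\
\Gamma\,\iota^T(z-L)^{-1}\iota\,\Gamma=6T(z)M(z)^{-1}-\Gamma .
\label{resolvent}
\end{gather}
Up to a constant matrix, $M(z)$ equals
$\diag\big((z-4)^2,-(z+2)^2,-(z+2)^2\big)$. We set $y=z+2$ and rotate
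the second and third coordinates to obtain
\begin{equation}
M=\begin{pmatrix}(y-6)^2-\beta_0&\beta_1&\beta_2\\
\beta_1&Y_1-y^2&0\\ \beta_2&0&Y_2-y^2\end{pmatrix}
\label{arrow}
\end{equation}
with real constants $\beta_j$ and $Y_1\le Y_2$. In terms of $Y=y^2$ and
\[
\Phi(Y)=(Y-Y_1)(Y-Y_2),\qquad R(Y)=\beta_1^2(Y-Y_2)+\beta_2^2(Y-Y_1),
\]
the determinant is
\begin{equation}
\chi=(Y-12y+36-\beta_0)\,\Phi(Y)+R(Y).
\label{chi}
\end{equation}

\subsubsection{Location of the roots}

According to (\ref{traces}), $\chi(z)=\Psi(z^2)$ with a real cubic
$\Psi(Z)=Z^3-m_1Z^2+m_2Z-m_3$. Equation (\ref{chi}), taken at $y$ and at
$-y$, shows that the left-hand side of
\begin{multline}
\Psi(Z)-(3Z-2Y+24-\beta_0)\Phi(Y)-R(Y)\\
=\left(Z^2-2(Y+4)Z+(Y-4)^2\right)(Z-m_1+2Y+8)
\label{identity}
\end{multline}
vanishes at $Z=(y\pm2)^2$. Its third root is fixed by the coefficient of
$Z^2$. This proves (\ref{identity}) for $Y>0$, and hence identically.
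Comparing the coefficients of $Z$, and inserting the third root, we find
\begin{gather}
3\Phi(Y)=m_2-(Y-4)^2-2(Y+4)(m_1-2Y-8),\label{Phi}\\
-\tfrac18\Psi(m_1-8-2Y)
=\Big(Y-\frac{3m_1-\beta_0}{8}\Big)\Phi(Y)-\tfrac18R(Y).\label{Psi}
\end{gather}
The right-hand side of (\ref{Psi}) is the characteristic polynomial of
the real symmetric matrix
\[
\begin{pmatrix}(3m_1-\beta_0)/8&\beta_1/\sqrt8&\beta_2/\sqrt8\\
\beta_1/\sqrt8&Y_1&0\\ \beta_2/\sqrt8&0&Y_2\end{pmatrix}.
\]
Thus $\Psi$ has real roots $Z_1\le Z_2\le Z_3$, and this matrix has the
eigenvalues $\eta_{jk}=\frac12(Z_j+Z_k)-4$, $j<k$. Cauchy's interlacing
theorem gives
\begin{equation}
\eta_{12}\le Y_1\le\eta_{13}\le Y_2\le\eta_{23}.
\label{interlace}
\end{equation}
From (\ref{Phi}) we get
\[
12\Phi(\eta_{jk})=4Z_jZ_k-(Z_j+Z_k-16)^2=32(Z_j+Z_k-8)-(Z_j-Z_k)^2 .
\]
Since $\Phi(\eta_{12})\ge0$, we have $Z_1Z_2\ge0$ and $Z_1+Z_2\ge8$. So
$Z_1\ge0$, and the eigenvalues of $L$ are real numbers
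$\pm a,\pm b,\pm c$ with $a\ge b\ge c\ge0$.

For $Z_j=x^2$ and $Z_k=x'^2$ the last expression factorizes as
\[
12\Phi(\eta_{jk})=\big(16-(x-x')^2\big)\big((x+x')^2-16\big).
\]
The inequalities $\Phi(\eta_{12})\ge0$ and $\Phi(\eta_{23})\ge0$
therefore imply $b-c\le4\le b+c$ and $a-b\le4$. The inequality
$\Phi(\eta_{13})\le0$ implies $a-c\ge4$ or $a+c\le4$. Moreover,
(\ref{Phi}) and (\ref{interlace}) give
\[
\tfrac13(2m_1-40)=Y_1+Y_2\ge\eta_{12}+\eta_{13},
\]
which reads $a^2+b^2-2c^2\ge32$. Thus $a^2-c^2\ge16$, and $a+c\le4$
leads to $a-c\ge4$ as well. Altogether,
\begin{equation}
a-c\ge4,\qquad a-b\le4,\qquad b-c\le4\le b+c .
\label{abc}
\end{equation}

\subsubsection{Signs of the eigenspaces}

Let $z_1=-(b+c)/2$ and $z_2=(a+b)/2$, so that
$\chi(z_1)\ge0\ge\chi(z_2)$. We claim that
\begin{equation}
M(z_1)\ge0,\qquad M(z_2)\le0,\qquad
\operatorname{rank}M(z_{1}),\ \operatorname{rank}M(z_{2})\ge2 .
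\label{definite}
\end{equation}
By (\ref{interlace}) and (\ref{abc}), $(z_2+2)^2\ge a^2>Y_2$. The lower
$2\times2$ block of (\ref{arrow}) is thus negative definite at $z_2$.
Its Schur complement has the sign of $\chi(z_2)$, which proves the claim
for $z_2$. Since $z_1\le-2$, we also have
\[
(z_1+2)^2\le z_1^2-4\le\eta_{12}\le Y_1 .
\]
If one of these inequalities is strict, the lower block is positive
definite at $z_1$ and the same argument applies. Otherwise $b=c=2$,
$a=6$, $z_1=-2$, $Y_1=0$ and $Y_2\ge16$. Then $\chi(-2)=0$ forces
$\beta_1=0$. So $M$ splits into the entry $-y^2$ and a $2\times2$ block
with determinant $-\chi/y^2$. At $y=0$ this block has the determinant
$512$ and a diagonal entry $Y_2>0$. It is positive definite, which
completes the proof of (\ref{definite}).

We call an eigenvalue \emph{inner} if it lies in $(z_1,z_2)$ and
\emph{outer} if it lies outside $[z_1,z_2]$. Because $a>c$, there are
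three cases. In two of them a double eigenvalue $z_0$ lies at an end of
the interval:
\begin{center}
\begin{tabular}{c|c|c|c}
case & outer & inner & $z_0$\\ \hline
$a>b>c$ & $a,-a,-b$ & $b,c,-c$ & none\\
$a=b$ & $-a,-a$ & $c,-c$ & $a$\\
$b=c$ & $a,-a$ & $c,c$ & $-c$
\end{tabular}
\end{center}
Let $\Lambda_{\rm out}$ and $\Lambda_{\rm in}$ be the sums of the
corresponding spaces $\Lambda_z$. Different spaces $\Lambda_z$ are
$q$-orthogonal, and $q$ is non-degenerate on each of them.

Let $v$ be an eigenvector with an inner or outer eigenvalue $z$, and
suppose $T(z)\ne0$. For $u=\Gamma\iota^Tv$ we have
$Tv=(z-1-J)\iota u$. This shows that $u\ne0$ and $M(z)u=0$, and that
\[
T^2q(v,v)=u\cdot\big((z-1)^2+s-2(z-1)X\big)u .
\]
Eliminating $Xu$ by means of $M(z)u=0$, we obtain
\begin{equation}
6\,T(z)\,q(v,v)=\varphi'(z),\qquad \varphi(t)\equiv u\cdot M(t)u .
\label{sign}
\end{equation}
The polynomial $\varphi$ has degree at most two. It is not zero, because
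its linear coefficient is $-8u_1^2-4u_2^2-4u_3^2$. It satisfies
$\varphi(z)=0$ and $\varphi(z_1)\ge0\ge\varphi(z_2)$, which excludes a
double zero at $z$.

For an inner $z$ we must have $\varphi'(z)<0$, since otherwise there
would be further zeros in both $[z_1,z)$ and $(z,z_2]$. For an outer $z$
there is another zero $z'\in[z_1,z_2]$. Then
$\varphi=\kappa(t-z)(t-z')$ with $\kappa(t-z)<0$ on $[z_1,z_2]$, and so
$\varphi'(z)>0$.

By (\ref{sign}), none of these eigenvectors is null. The eigenvector of
a non-trivial Jordan block would be null, so $\Lambda_z$ consists of
eigenvectors. Hence, if $T(z)\ne0$, \emph{the form $q$ is definite on
$\Lambda_z$, with the sign of $T(z)$ for an outer eigenvalue and the
opposite sign for an inner one}.

Now $T(z)$ increases with $|z-1|$. By (\ref{abc}), in the three cases
respectively,
\begin{gather*}
\min(a-1,b+1)>\max(b-1,c+1),\\
a+1>a-1>c+1,\qquad\qquad a-1>c+1>|c-1| .
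\end{gather*}
So there is a number $\delta$ with $|z-1|>\delta$ for all outer and
$|z-1|<\delta$ for all inner eigenvalues. Where $z_0$ is present we take
$\delta=|z_0-1|$. If $s\le\delta^2$, then $q$ is positive definite on
$\Lambda_{\rm out}$. If $s\ge\delta^2$, it is positive definite on
$\Lambda_{\rm in}$. The signature $(3,3)$ does not allow both. Therefore
$s\ne\delta^2$, and we put $\sigma=\operatorname{sgn}(\delta^2-s)$.

Where $z_0$ is present, $T(z_0)$ has the sign $\sigma$. By
(\ref{definite}), $\adj M(z_0)$ is non-zero and positive semidefinite.
The expression (\ref{resolvent}) thus has a double pole at $z_0$, with
the coefficient $12\,T(z_0)\adj M(z_0)/\chi''(z_0)$. The double-pole
coefficient of $(z-L)^{-1}$ is $(L-z_0)\Pi$, where $\Pi$ is the
$q$-orthogonal projector onto $\Lambda_{z_0}$. Consequently, $L$ is a
Jordan block on the plane $\Lambda_{z_0}$, and this plane has signature
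$(1,1)$. The form $q(v,(L-z_0)v)$ has rank one on it and has the sign of
$\sigma\chi''(z_0)$. In both cases $z_0\chi''(z_0)>0$, so that
\begin{equation}
n(v)\equiv\sigma\,q\big(v,(L^2-z_0^2)v\big)\ge0
\quad\text{on }\Lambda_{z_0},\qquad n\not\equiv0 .
\label{n}
\end{equation}
In all three cases the signature $(3,3)$ now fixes the remaining signs:
\begin{equation}
\sigma q>0\ \text{ on }\Lambda_{\rm out},\qquad
\sigma q<0\ \text{ on }\Lambda_{\rm in}.
\label{inout}
\end{equation}

\subsubsection{The obstruction}

We apply (\ref{Omega}) to an eigenvector with eigenvalue $z$ and use
(\ref{inout}). If $z$ and $-z$ are both inner or both outer, then
$p(z^2)\le0$. If one is inner and the other outer, then $p(z^2)\ge0$.
For $a>b>c$ this gives
\[
p(a^2)\le0,\qquad p(b^2)\ge0,\qquad p(c^2)\le0 ,
\]
which is impossible for the strictly convex polynomial (\ref{p}).

In the other two cases we take $v\in\Lambda_{z_0}$, where
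(\ref{Omega}) reads
\begin{equation}
p(z_0^2)\,\sigma q(v,v)+p'(z_0^2)\,n(v)=-\sigma q(\Omega v,\Omega v).
\label{jordan}
\end{equation}
By (\ref{inout}), the right-hand side is non-positive for $a=b$ and
non-negative for $b=c$. Choose $v$ with $n(v)>0$. Adding multiples of the
null eigenvector leaves $n(v)$ unchanged and lets $q(v,v)$ run through
all real values. Hence $p(z_0^2)=0$.

For $a=b$, equation (\ref{jordan}) then gives $p'(a^2)\le0$, and so
$p(c^2)>0$. But $\pm c$ are both inner. For $b=c$ it gives
$p'(c^2)\ge0$, and so $p(a^2)>0$. But $\pm a$ are both outer. Each case
is contradictory.

Thus \emph{the medium (\ref{example}) has no representation
(\ref{ansatz}) by three real symmetric tensors}. Together with
(\ref{four}) this establishes our principal result,
\begin{equation}
\max_C N(C)=4 .
\label{main}
\end{equation}

\subsection{The bi-metric case}

We now turn to media with positive energy. Their operator $K$ has no
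real eigenvalue. Indeed, $(-H,D)=z(E,B)$ with real $z$, $E$ and $B$
implies $E\cdot D+B\cdot H=0$. By (\ref{traces}), a bi-metric
representation requires
\begin{equation}
\tr K^3=\tr K^5=0 .
\label{criterion}
\end{equation}

Conversely, assume (\ref{criterion}). Then the spectrum is symmetric
about zero. It is purely imaginary, except possibly for one quadruple
$\pm\lambda,\pm\bar\lambda$ of simple eigenvalues. We use the canonical
form of a self-adjoint operator without real eigenvalues \cite{GLR}. The
space is an orthogonal sum of blocks $\mathbb C^m$, regarded as real
spaces, on which
\[
q(x,x)=\operatorname{Re}\sum_jx_jx_{m+1-j},\qquad K=\lambda+i{\cal N}.
\]
Here ${\cal N}$ is the nilpotent shift matrix, and the factor $i$ is a
normalization of the basis. For imaginary $\lambda$, the subspaces
$e^{\pm i\pi/4}\mathbb R^m$ are totally null and are interchanged by $K$.
A quadruple can be represented on $\mathbb C^2$ by
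$q=\operatorname{Re}(x_1^2-x_2^2)$ and $K=\diag(\lambda,-\lambda)$. There
the subspaces $x_2=\pm x_1$ have the same properties. Summing over the
blocks, we obtain two complementary, totally null subspaces of dimension
three which $K$ interchanges.

By the Klein correspondence, one member of such a pair consists of the
two-forms divisible by a covector $\vartheta$. The other consists of the
two-forms annihilated by a vector $e_0$, with $\vartheta(e_0)\ne0$. If we
choose $e_1,e_2,e_3$ in the kernel of $\vartheta$, they become the
subspaces $B=0$ and $E=0$. In this basis $\nu=0$. The new $\varepsilon$
need not be definite, but it is invertible because $K$ is.

Next we solve
\begin{equation}
\gamma\mu^{-1}\gamma+\varepsilon=\rho\,\gamma
\label{riccati}
\end{equation}
for a symmetric matrix $\gamma$. In terms of $\hat\gamma=\rho\gamma$ the
equation reads
$\hat\gamma=\varepsilon+\rho^{-2}\hat\gamma\mu^{-1}\hat\gamma$. For large
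$\rho$ the implicit function theorem provides a solution near
$\varepsilon$, which is invertible. Put
\[
g=(\det\gamma,0,\gamma),\qquad
h=\Big(h_0,0,\frac{\varepsilon-h_0\gamma}{\det\gamma}\Big),\qquad
2h_0=\tr(\gamma^{-1}\varepsilon)-\rho .
\]
Equations (\ref{mixed}) and (\ref{riccati}) give $C=2g\wedge h$. Since
$\det(g^{ik})=-(\det\gamma)^2<0$, the tensor $g$ is Lorentzian, possibly
after changing the signs of both $g$ and $h$. Formula (\ref{lor}) with
$r=0$ now applies.

We have shown that, \emph{for a medium with positive energy, $N(C)\le2$
holds if and only if (\ref{criterion}) is satisfied, and if and only if
$\nu$ vanishes in some basis. The two tensors can then be taken
Lorentzian. In all other cases $N(C)=3$.} The value three is generic,
because (\ref{criterion}) is a non-trivial polynomial condition. An
example which violates it is given below.

\subsection{The uniaxial case}

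Suppose finally that a medium has two optical metrics $g=g^{(1)}$ and
$g^{(2)}$, and that (\ref{ansatz}) holds with these two tensors. Then
${\cal G}$ is not the square of a complex quadratic form. By
(\ref{square}), this excludes $\det G=0$. It also excludes
$g^{(2)}=\lambda g+vv^T$, even with complex $\lambda$ and $v$. For in
that case $C=c_1g\wedge g+2c_2g\wedge vv^T$. If $c_1\ne0$, this is a
multiple of a single term $h\wedge h$, and ${\cal G}$ is a square. By
continuity it is a square for $c_1=0$ as well.

Let $k$ be a complex covector on both cones for which $g^{(1)}k$ and
$g^{(2)}k$ are independent. Then (\ref{W}) has rank two. Its kernel is
spanned by $k$ and a covector $l$ with $g^{(\alpha)}(k,l)=0$. The
variation of ${\cal G}$ at $k$ is therefore a non-zero multiple of
\[
\delta W(l,l)=2\sum_{\alpha,\beta}G_{(\alpha)(\beta)}\,
g^{(\alpha)}(k,\delta k)\,g^{(\beta)}(l,l).
\]
This variation vanishes for all $\delta k$, since both factors of
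${\cal G}$ vanish at $k$. It follows that $g^{(\beta)}(l,l)=0$. So the
projective line through $k$ and $l$ lies on both cones.

In a $g$-orthonormal basis we parametrize the cone of $g$ by two spinors,
$k=x\otimes x'$, with $k_0+k_1=x_1x_1'$ and $k_0-k_1=x_2x_2'$. Real null
directions correspond to $x'=\bar x$. Then $g^{(2)}(k,k)$ becomes a
non-zero form of bidegree $(2,2)$, which determines $g^{(2)}$ modulo $g$.

The preceding argument applies at a generic zero of any simple
irreducible factor of this form. Such a factor thus describes a line and
has bidegree $(1,0)$ or $(0,1)$. A repeated factor of bidegree $(1,1)$
would give the excluded case $g^{(2)}=\lambda g+vv^T$. Hence the form is
a product $\phi(x)\phi'(x')$, and reality makes $\phi'$ proportional to
$\bar\phi$. A double root of $\phi$ again gives the excluded case. A
Lorentz transformation therefore brings the form to a multiple of
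$x_1x_2x_1'x_2'=k_0^2-k_1^2$.

The two optical metrics now span the same plane as
$h_\parallel=\diag(1,-1,0,0)$ and $h_\perp=\diag(0,0,-1,-1)$. So
\begin{equation}
C=\varepsilon_\parallel\,h_\parallel\wedge h_\parallel
+2\varepsilon_\perp\,h_\parallel\wedge h_\perp
+\mu_\parallel^{-1}\,h_\perp\wedge h_\perp
\label{uniaxial}
\end{equation}
with suitable coefficients. By (\ref{one}), this means
\[
\varepsilon=\diag(\varepsilon_\parallel,\varepsilon_\perp,\varepsilon_\perp),
\qquad
\mu^{-1}=\diag(\mu_\parallel^{-1},\varepsilon_\perp,\varepsilon_\perp),
\qquad \nu=0 .
\]

Conversely, let $\varepsilon$ and $\mu^{-1}$ be positive and uniaxial
with a common axis, and let $\nu=0$. A rescaling of $e_0$ brings $C$ to
the form (\ref{uniaxial}). Its well-known optical metrics are
$\varepsilon_\parallel h_\parallel+\varepsilon_\perp h_\perp$ and
$\varepsilon_\perp h_\parallel+\mu_\parallel^{-1}h_\perp$. If the medium
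is birefringent they span the plane of $h_\parallel$ and $h_\perp$, and
one recovers the representation of \cite{BZ}. Thus \emph{a birefringent
medium with positive energy is quadratic in two optical metrics of its
own if and only if, in some basis, it is uniaxial and has no cross
effects}.

The existence of two light cones alone is not sufficient. Add the cross
term $\nu=\nu_0\diag(2,-1,-1)$, $\nu_0\ne0$, to a positive uniaxial
medium. The resulting medium still has two optical metrics \cite{Dahl}.
However, the eigenvalues of $K$ now have the real parts $2\nu_0$ and
$-\nu_0$, so (\ref{criterion}) fails. This medium has $N(C)=3$ and admits
no bi-metric representation at all.

\section{Discussion}
\label{discussion}

The representation of the material tensor by symmetric second rank
tensors extends to all non-dissipative linear media, once the axion
piece is split off and the internal space of \cite{BZ} is enlarged. Three
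Lorentzian metrics cover every medium with positive energy, and a generic
one needs all three. The bi-metric media among them are singled out by
the two equations (\ref{criterion}), which a count of components does
not reveal. Each metric in (\ref{four}) and (\ref{three}) is the optical
metric of one non-birefringent summand, but in general not of the medium
as a whole.

Without a positivity assumption the sharp number is four. This answers,
in four dimensions, the question raised in \cite{SW}. The tensor
(\ref{example}) is invertible, so the answer also holds within the class
of non-degenerate area metrics considered there. By the Gauss equation, a
four-manifold which has this curvature tensor at a point cannot be
immersed isometrically in a flat seven-dimensional space of any
signature. We have not classified all tensors with $N(C)=4$, nor examined
whether a minimal set of metrics can be chosen smoothly throughout an
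inhomogeneous medium.

\end{document}
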